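\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nein}{\noindent}
\newcommand{\dv}{\mathrm{div}}

\title{Complete HKT manifolds and conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
T-duality generates singular HKT geometries whose (4,0) sigma models are
one-loop finite but not conformally invariant. For compact targets this cannot
happen. We treat complete targets of any dimension, without assuming a symmetry
or a curvature bound. We prove the sharp inequality
$|\oint_\gamma\theta|\le\sqrt\lambda\,\ell(\gamma)$ for the Lee form $\theta$,
where $\lambda$ is the bottom of the spectrum of
$-4\Delta+R-\frac1{12}|H|^2$. Hence every model with $\lambda=0$ is conformally
invariant, and so are its T-duals. For this it suffices that the target contains
arbitrarily large balls on which the torsion is arbitrarily small. For
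$\lambda>0$ we prove conformal invariance under each of three further
conditions, one of which includes all compact targets. The results also hold for
(2,0) models with $SU(n)$ holonomy.
\end{abstract}

\section{Introduction}

Extended supersymmetry controls the divergences of a two-dimensional sigma model
through the geometry of its target. With a Wess-Zumino coupling, (4,0)
supersymmetry leads to a hyper-K\"ahler geometry with a closed torsion $H$, or
HKT geometry \cite{HP}. The one-loop counterterm of such a model is removed by a
field redefinition along the Lee form $\theta$, so the model is finite. Conformal
invariance asks for more: the redefinition has to come from a dilaton
\cite{HT,Pol}.

The two properties do differ. Opfermann \cite{Opf} generated four-dimensional HKT
geometries from flat space by conformal rescalings and T-dualities. He observed
that one family, the monopoles on the three-sphere of \cite{Pap1}, is finite but
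not conformally invariant. The non-conformal members examined there are singular.

For compact targets finiteness implies conformal invariance. Without torsion this
is in \cite{Pol}. With torsion it follows from Perelman's method \cite{Per,OSW1},
as shown by Garcia-Fernandez and Streets \cite[Corollary 6.11]{GFS} and by
Papadopoulos and Witten \cite{PW}; the heterotic case is in \cite{Pap2}. The last
two papers suggest that a suitable form of completeness can replace compactness.
Their proofs, however, take the dilaton from the normalisable ground state of the
operator
\begin{equation}
S=-4\Delta+q\ ,\qquad q=R-\tfrac1{12}|H|^2\ ,
\label{S}
\end{equation}
and already the five-brane \cite{CHS} has no such state. The closest non-compact
result known to us \cite{OSW2} concerns asymptotically flat targets without
torsion.

Here we study complete targets with torsion. Let $M$ be a complete connected HKT
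manifold of any dimension, and let $\lambda\ge0$ be the bottom of the spectrum of
$S$. We prove the following.

\medskip
\nein (A) \emph{For every closed curve $\gamma$ of length $\ell(\gamma)$, and for
every Killing vector $X$ which preserves $H$,}
\begin{equation}
\Big|\oint_\gamma\theta\Big|\le\sqrt\lambda\;\ell(\gamma)\ ,\qquad
|\theta(X)|\le\sqrt\lambda\;|X|\ .
\label{main}
\end{equation}

\nein (B) \emph{If $\lambda=0$, then $\theta$ is exact, and the model and its
T-duals are conformally invariant. One has $\lambda=0$ whenever $M$ contains balls
whose radii tend to infinity and on which $\sup|H|$ tends to zero.}

\medskip
\nein (C) \emph{If $\lambda>0$, the model is conformally invariant in each of
three cases, stated precisely in section 4: one of the bounds (\ref{main}) is
attained; $S-\lambda$ is critical; or one end of $M$ is asymptotically conformal
and is not a throat.}

\medskip
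\nein Nothing is assumed in (B) about the geometry outside the balls, so $M$ may
have any number of throats. The critical case of (C) contains the compact theorem
for these models. We do not settle the case where $\lambda>0$ and none of the
three conditions holds.

Our method replaces the ground state by the diagonal of the heat kernel of $S$.
It is modelled on the gradient estimate of Bakry and \'Emery \cite{BE}, which
Kopfer and Streets \cite{KS} extended to connections with torsion along the
renormalisation group flow. The new ingredients are a twisted derivative which
intertwines $S$ with an operator on one-forms, and the pointwise inequality
(\ref{harnack}) that results from it.

The paper is arranged as follows. Section 2 recalls the HKT geometry and derives
the intertwining relation. Section 3 proves (A). Section 4 constructs the dilaton
in cases (B) and (C). Section 5 applies this to conformal rescaling and T-duality,
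and section 6 describes what remains open.

\section{The HKT geometry}

Let $(M,g)$ have dimension $m$ and Levi-Civita connection $\nabla$. Given a
three-form $H$, we set
\begin{equation}
\nabla^+_\mu Y_\nu=\nabla_\mu Y_\nu-\tfrac12H_{\mu\nu\rho}Y^\rho\ .
\end{equation}
By an HKT structure we mean the following data:

\nein (i) three complex structures $I_r$ which multiply like the imaginary
quaternions and for which $g$ is Hermitian;

\nein (ii) a \emph{closed} three-form $H$ such that $\nabla^+I_r=0$.

\nein This is also called strong HKT. The Lee form is
$\theta(Y)=-\frac12\sum_iH(IY,e_i,Ie_i)$, where $e_i$ is an orthonormal frame and
$I$ is any of the $I_r$. In particular $|\theta|$ is at most a dimensional
constant times $|H|$. In four dimensions $H=-*\theta$, so up to a sign $\theta$ is
the dual torsion of \cite{Opf}.

Write $H^2_{\mu\nu}=H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}$ and
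$|H|^2=g^{\mu\nu}H^2_{\mu\nu}$. The Ricci tensor of $\nabla^+$ is
\begin{equation}
R^+_{\mu\nu}=R_{\mu\nu}-\tfrac14H^2_{\mu\nu}+\tfrac12\nabla^\rho H_{\rho\mu\nu}\ .
\label{ric}
\end{equation}
On any Hermitian manifold with closed torsion, for which $\nabla^+$ has
restricted holonomy in $SU(m/2)$, one has
\cite[Proposition 3.1 and its proof]{IP}
\begin{align}
R^+_{\mu\nu}+\nabla^+_\mu\theta_\nu&=0\ ,\label{fin}\\
|\theta|^2-\dv\,\theta&=\tfrac16|H|^2\ .\label{scal}
\end{align}
The proofs of (A)--(C) use only these two equations and $dH=0$. They therefore
apply to (2,0) models with $SU(m/2)$ holonomy as well.

Equation (\ref{fin}) expresses one-loop finiteness. One-loop conformal invariance
means that $R^+_{\mu\nu}+\nabla^+_\mu\nabla_\nu\phi=0$ for some function $\phi$,
which is twice the usual dilaton. By (\ref{fin}) this is equivalent to
\begin{equation}
\nabla^+(\theta-d\phi)=0\ .
\label{conf}
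\end{equation}
It holds in particular if $\theta$ is exact.

We introduce the twisted derivative
\begin{equation}
Du=2\,du+u\,\theta\ .
\end{equation}
The trace of (\ref{fin}) together with (\ref{scal}) gives
$q=|\theta|^2-2\,\dv\,\theta$. Hence
\begin{equation}
S=D^*D\ ,\qquad
\lambda=\inf_{0\ne u\in C_c^\infty}\frac{\|Du\|^2}{\|u\|^2}\ \ge0\ ,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm.

Let $\Delta^+=\nabla^{+\mu}\nabla^+_\mu$ act on one-forms, and put
$S^+=-4\Delta^++q$. We claim that
\begin{equation}
S^+D=DS\ .
\label{inter}
\end{equation}
Expanding the connection gives
\[
\Delta^+Y_\nu=\Delta Y_\nu-H_{\mu\nu\rho}\nabla^\mu Y^\rho
-\tfrac12(\nabla^\mu H_{\mu\nu\rho})Y^\rho-\tfrac14H^2_{\nu\rho}Y^\rho\ .
\]
For $Y=du$ the second term vanishes. The Ricci identity, (\ref{ric}) and
(\ref{fin}) then give
\begin{equation}
\Delta^+du=d\Delta u+R^+(\nabla u,\cdot)=d\Delta u-\nabla^+_{\nabla u}\theta\ .
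\label{a1}
\end{equation}
Next, $dH=0$ implies
$\nabla^\mu H^2_{\mu\nu}=H_\nu{}^{\rho\sigma}\nabla^\mu H_{\mu\rho\sigma}
+\frac16\nabla_\nu|H|^2$, and for any three-form
$\nabla^\mu\nabla^\rho H_{\rho\mu\nu}=0$. With the contracted Bianchi identity we
find
\[
\nabla^\mu R^+_{\mu\nu}
=\tfrac12\nabla_\nu q-\tfrac14H_\nu{}^{\rho\sigma}\nabla^\mu H_{\mu\rho\sigma}
=\tfrac12\nabla_\nu q+\tfrac12H_{\mu\nu\rho}R^{+\mu\rho}\ .
\]
By (\ref{fin}) this says that $\Delta^+\theta=-\frac12dq$. Therefore
\begin{equation}
\Delta^+(u\theta)=(\Delta u)\theta+2\nabla^+_{\nabla u}\theta-\tfrac12u\,dq\ .
\label{a2}
\end{equation}
Adding twice (\ref{a1}) to (\ref{a2}) yields
$\Delta^+Du=D\Delta u-\frac12u\,dq$. Since $D(qu)=qDu+2u\,dq$, this proves
(\ref{inter}).

\section{The heat kernel and the Lee form}

From now on $M$ is connected and complete. If $r$ is the distance from a fixed
point, the cut-off functions $\eta_j=\min\{1,(2-r/j)_+\}$ have compact support,
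increase to $1$ and obey $|d\eta_j|\le1/j$.

We take the Friedrichs extension of $S$. Its form domain $\mathcal D$ is the
completion of $C_c^\infty$ in the norm $\|u\|+\|Du\|$. Put $P_t=e^{-tS}$, and
$G_s=(S+s)^{-1}$ for $s>0$.

There is always a positive solution of $Sh=\lambda h$, in general not normalisable
\cite{FCS}. Conjugation by $h$ turns $S-\lambda$ into $-4$ times the Laplacian of
the measure $h^2d\mathrm{vol}$. So the standard theory \cite{Gri} applies without
any bound on $q$. The kernel $p_t(x,y)$ of $P_t$ is smooth, symmetric, strictly
positive and square integrable in each variable. For $f\ge0$, the function $P_tf$
lies below every non-negative supersolution of the heat equation whose initial
value is at least $f$.

Our first step is the estimate
\begin{equation}
|DP_tu|\le P_t|Du|\ ,\qquad u\in\mathcal D\ .
\label{dom}
\end{equation}
Let $u\in C_c^\infty$. The one-form $w=DG_su$ is smooth and square integrable, and
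$(S^++s)w=Du$ by (\ref{inter}). As $\nabla^+$ is a metric connection, Kato's
inequality \cite{HSU} gives $(S+s)|w|\le|Du|$ weakly. Hence
$z=(|w|-G_s|Du|)_+$ lies in $L^2\cap H^1_{\rm loc}$ and satisfies $(S+s)z\le0$
weakly. We test this with $\eta_j^2z$ and use
\[
|D(\eta z)|^2=Dz\cdot D(\eta^2z)+4z^2|d\eta|^2\ .
\]
The result is $s\|\eta_jz\|^2\le4\|z\|^2/j^2$, so $z=0$.

Thus $|DG_su|\le G_s|Du|$, and by density this holds for all $u\in\mathcal D$.
Iterating it $k$ times with $s=k/t$ gives
\[
|D(1+tS/k)^{-k}u|\le(1+tS/k)^{-k}|Du|\ .
\]
By the spectral theorem both sides converge in $L^2$ as $k\to\infty$. This proves
(\ref{dom}) almost everywhere, and then everywhere by continuity.

Now define
\begin{equation}
k_t(x)=p_t(x,x)\ ,\qquad\phi_t=-\ln k_t\ ,\qquad\mu_t=\partial_t\phi_t\ .
\end{equation}
Fix a point $x$ and let $u_t=p_t(\cdot,x)$. Then
\[
\|u_t\|^2=k_{2t}(x)\ ,\qquad\|Du_t\|^2=\mu_{2t}(x)\,\|u_t\|^2\ .
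\]
By the symmetry of the kernel, $Du_t=dk_t+k_t\theta=k_t(\theta-d\phi_t)$ at $x$.
Since $u_{2t}=P_tu_t$, (\ref{dom}) gives
\begin{equation}
|Du_{2t}|(x)\le\langle u_t,|Du_t|\rangle\le\|u_t\|\,\|Du_t\|\ .
\label{chain}
\end{equation}
Dividing by $k_{2t}(x)$, we obtain at every point and for every $t>0$
\begin{equation}
|\theta-d\phi_t|^2\le\partial_t\phi_t\ .
\label{harnack}
\end{equation}

The right hand side decreases to $\lambda$ as $t\to\infty$. This is a standard
property of heat kernels (cf.\ \cite{CK}); we give the argument because we need
it again below. Let $\nu$ be the spectral measure of $u_1$, so that
$k_{t+2}(x)=\int e^{-t\sigma}d\nu(\sigma)$. Then $\mu_{t+2}(x)$ is the mean of
$\sigma$ in the probability measure proportional to $e^{-t\sigma}d\nu$. This mean
decreases with $t$, and the measure concentrates, with all its moments, at
$\lambda_x=\min\mathrm{supp}\,\nu\ge\lambda$. Every $\psi\in C_c^\infty$ obeys
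$|\psi|\le Cu_1$, whence
$\langle\psi,P_t\psi\rangle\le C^2k_{t+2}(x)\le C'e^{-\lambda_xt}$. So the
spectral measure of every such $\psi$ lies in $[\lambda_x,\infty)$, and
$\lambda_x=\lambda$. Therefore
\begin{equation}
\mu_t(x)\downarrow\lambda\ ,\qquad
\|(S-\lambda)^iu_t\|=o(\|u_t\|)\quad(i\ge1)\ .
\label{conc}
\end{equation}

For a closed curve we now have
\[
\Big|\oint_\gamma\theta\Big|=\Big|\oint_\gamma(\theta-d\phi_t)\Big|
\le\oint_\gamma\sqrt{\mu_t}\,ds\ \longrightarrow\ \sqrt\lambda\;\ell(\gamma)
\]
by dominated convergence. A Killing vector $X$ which preserves $H$ has a complete
flow which preserves $S$, and hence $\phi_t$. So
$\theta(X)=(\theta-d\phi_t)(X)$, and (\ref{harnack}) gives the second bound in
(\ref{main}). This proves (A).

Both bounds are sharp. The WZW geometry $S^1\times S^3$ has a parallel Lee form,
so $q=|\theta|^2=\lambda$. Equality holds for the circle and for the vector which
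generates it.

\section{Dilatons from the heat kernel}

Suppose first that $\lambda=0$. By (\ref{main}) all periods of $\theta$ vanish, so
$\theta=d\phi$ and (\ref{conf}) holds. Integrating (\ref{harnack}) along a path
from $x_0$ to $x$ identifies the dilaton as
\begin{equation}
e^{-\phi(x)+\phi(x_0)}=\lim_{t\to\infty}\frac{p_t(x,x)}{p_t(x_0,x_0)}\ .
\label{dil}
\end{equation}

The geometric criterion in (B) follows from the next bound. If
$|\theta|\le\epsilon$ on some ball $B_\rho$ of radius $\rho$, then
\begin{equation}
\sqrt\lambda\le3\epsilon+\frac{2^{2+m/2}}{\rho}\ .
\label{ball}
\end{equation}
To prove it we use the comparison argument of \cite{WW}. Let $r$ be the distance
from the centre. Along a minimising radial geodesic put $y=\Delta r$ and
$\vartheta=\theta(\partial_r)$. The symmetric part of (\ref{fin}) gives
$R(\partial_r,\partial_r)+\vartheta'\ge0$, where $R(\cdot,\cdot)$ is the Ricci
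tensor of $g$. The Riccati inequality becomes $y'+y^2/(m-1)\le\vartheta'$, and so
$(r^2y)'\le m-1+r^2\vartheta'$. Integration by parts gives
$y\le(m-1)/r+2\epsilon$.

Thus the polar volume density, multiplied by $r^{1-m}e^{-2\epsilon r}$, does not
increase with $r$. It follows that
$\int_{B_\rho}e^{-2\epsilon r}\le2^m\int_{B_{\rho/2}}e^{-2\epsilon r}$. The test
function $u=e^{-\epsilon r}(\rho-r)_+$ then satisfies
\[
|Du|\le3\epsilon u+2e^{-\epsilon r}1_{B_\rho}\ ,\qquad
\|u\|^2\ge2^{-m-2}\rho^2\int_{B_\rho}e^{-2\epsilon r}\ ,
\]
which proves (\ref{ball}). This establishes (B), apart from the statement on
T-duals in section 5.

Now suppose that $\lambda>0$. The precise form of (C) is that (\ref{conf}) has a
solution under any one of the following conditions.

\medskip
\nein (i) Equality holds in (\ref{main}), either for a closed curve of positive
length or for a Killing vector at a point where it does not vanish.

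\medskip
\nein (ii) The operator $S-\lambda$ is critical, that is,
$\int_1^\infty e^{\lambda t}k_t(x)\,dt=\infty$ at some point. This includes every
case with a normalisable ground state.

\medskip
\nein (iii) There are an open set $E$ with compact boundary and smooth functions
$\phi_0$ and $f>0$ on its closure such that
\begin{gather}
|\theta-d\phi_0|\to0\ ,\quad
\beta:=q+2\Delta\phi_0-|d\phi_0|^2\to0\quad\text{at infinity in }E\ ,
\label{end1}\\
\Delta f-d\phi_0\cdot df\le0\ ,\qquad\sup|df|<\infty\ ,\qquad\inf f=0\ .
\label{end2}
\end{gather}
In this case $\theta$ is exact on all of $M$.

\medskip
\nein Condition (\ref{end1}) says that $\phi_0$ is asymptotically a dilaton on
$E$, and (\ref{end2}) excludes throats. For example, on a cylindrical end with
the linear dilaton $\phi_0=-Qr$, $Q>0$, one can take $f=e^{-Qr/2}$.

For (i) and (ii) we extract a positive solution from the heat kernel. Fix $x$ and
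put
\[
a_t=\frac{u_{2t}}{k_{2t}(x)}=\frac{P_tu_t}{\|u_t\|^2}\ .
\]
By (\ref{harnack}), $|d\phi_t|$ is bounded on compact sets uniformly for $t\ge1$.
So for $y$ in a compact set, $t\ge1$ and any $F\in L^2$,
\begin{equation}
|P_tF|(y)\le k_{2t}(y)^{1/2}\|F\|\le C\,\|u_t\|\,\|F\|\ .
\label{loc}
\end{equation}
Taking $F=(S-\lambda)^iu_t$ and using (\ref{conc}), we see that $a_t$ is locally
bounded and that $(S-\lambda)^ia_t\to0$ locally uniformly for $i\ge1$. By elliptic
regularity, every sequence $t\to\infty$ has a subsequence along which $a_t\to a$
smoothly on compact sets. The limit satisfies $Sa=\lambda a$, $a\ge0$ and
$a(x)=1$, and hence $a>0$.

Define $W=Da/a=\theta+2\,d\ln a$. Then
\begin{equation}
W(x)=\lim\,(\theta-d\phi_{2t})(x)\ ,\qquad|W(x)|\le\sqrt\lambda\ .
\label{Wx}
\end{equation}
By (\ref{inter}) we have $S^+(aW)=\lambda aW$, that is,
$a\Delta^+W+2\nabla^+_{\nabla a}W=0$. Therefore
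\begin{equation}
\dv\big(a^2\nabla|W|^2\big)=2a^2|\nabla^+W|^2\ .
\label{boch}
\end{equation}
It is thus enough to show that $|W|$ is constant, for then (\ref{conf}) holds with
$\phi=-2\ln a$.

In case (i) there is a point $x$ with
$\limsup_{t\to\infty}|\theta-d\phi_t|(x)=\sqrt\lambda$. For a Killing vector this
is immediate, and for a curve it follows from Fatou's lemma. Choose the sequence
so that it realises this limit. Then (\ref{chain}) gives
$\langle u_t,|Du_t|\rangle=(\sqrt\lambda+o(1))\|u_t\|^2$, while
$\|Du_t\|^2=(\lambda+o(1))\|u_t\|^2$. Hence
\[
\big\|\,|Du_t|-\sqrt\lambda\,u_t\big\|=o(\|u_t\|)\ .
\]
By (\ref{dom}) and (\ref{loc}) it follows that $|Da_t|\le\sqrt\lambda\,a_t+o(1)$
locally uniformly. So $|W|\le\sqrt\lambda$ everywhere, with equality at $x$. The
strong maximum principle for (\ref{boch}) shows that $|W|$ is constant.

In case (ii) note that, up to a rescaling of time, the heat kernel of the measure
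$a^2d\mathrm{vol}$ is $e^{\lambda t}p_t(y,y')/(a(y)a(y'))$. The hypothesis says
that this weighted manifold is parabolic. Equivalently, all its positive
superharmonic functions are constant \cite{Gri2}. The ratio of any positive
solution of $Sa'=\lambda a'$ to $a$ is harmonic, so all such solutions are
proportional. Thus $W$ does not depend on the base point $x$, and (\ref{Wx}) gives
$|W|\le\sqrt\lambda$ everywhere. By (\ref{boch}) the positive function
$\lambda+1-|W|^2$ is superharmonic, and so it is constant.

In case (iii) we evolve the asymptotic dilaton instead. Let $0\le\chi\le1$ be
smooth, supported in $E$, and equal to $1$ on $E$ outside a compact set. Put
$v=\chi e^{-\phi_0/2}$ and fix $\epsilon>0$. Since
$Se^{-\phi_0/2}=\beta e^{-\phi_0/2}$, (\ref{end1}) provides a function
$0\le b\in C_c^\infty$ with
\[
|Dv|\le\epsilon v+b\ ,\qquad(S+1)v\ge-b\ .
\]
The second inequality makes $e^t(v+G_1b)$ a supersolution of the heat equation, so
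\begin{equation}
P_tv\le e^t(v+G_1b)<\infty\ .
\label{upper}
\end{equation}
For every positive function $u$ we have $\oint_\gamma\theta=\oint_\gamma Du/u$. We
take $u=P_t(\eta_jv)$, for which (\ref{dom}) gives
$|Du|\le(\epsilon+2/j)P_tv+P_tb$. Letting $j\to\infty$ we find
\begin{equation}
\Big|\oint_\gamma\theta\Big|\le
\oint_\gamma\Big(\epsilon+\frac{P_tb}{P_tv}\Big)ds\ .
\label{per}
\end{equation}
On $\gamma$ the numerator obeys
$P_tb\le k_2^{1/2}\|P_{t-1}b\|\le Ce^{-\lambda t}$. It remains to show that $P_tv$
decays more slowly.

Choose a non-empty compact set $K\subset\overline E$ containing $\partial E$, such
that $\chi=1$ and $\beta\le\lambda/2$ on $E\setminus K$. Choose $0<c<\min_Kf$.
Define $z=e^{-\phi_0/2}(c-f)_+$ on $E$ and $z=0$ elsewhere. By (\ref{end1}) and
(\ref{end2}), $z$ is locally Lipschitz, is not identically zero, and satisfies
\[
z\le cv\ ,\qquad|Dz|\le Cv\ ,\qquad Sz\le\tfrac12\lambda z\ \ \text{weakly}\ .
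\]
Take $0\le\psi\in C_c^\infty$ with $\langle\psi,z\rangle>0$. Put
$\xi=P_t\psi$ and $N_j(t)=\langle\xi,\eta_jz\rangle$. Then
\begin{align*}
N_j'&=-\int D\xi\cdot D(\eta_jz)
=-\int D(\eta_j\xi)\cdot Dz-2\int d\eta_j\cdot(zD\xi-\xi Dz)\\
&\ge-\tfrac12\lambda N_j-\frac Cj\,\big\langle|D\psi|+\psi,\,P_tv\big\rangle\ ,
\end{align*}
where we used (\ref{dom}) once more. By (\ref{upper}) the last bracket is at most
a constant times $e^t$. Integrating in $t$ and letting $j\to\infty$ gives
$\langle\psi,P_tz\rangle\ge e^{-\lambda t/2}\langle\psi,z\rangle$.

For $y\in\gamma$ we have $p_1(y,\cdot)\ge c'\psi$ with $c'>0$. Hence
$P_{t+1}v\ge c''e^{-\lambda t/2}$ on $\gamma$, with $c''>0$. The ratio in
(\ref{per}) therefore tends to zero as $t\to\infty$. As $\epsilon$ was arbitrary,
all periods of $\theta$ vanish. This completes the proof of (C).

\section{Conformal rescaling and T-duality}

Let $M$ be complete with $\lambda=0$, and let $X$ be a Killing vector which
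preserves $H$. By (\ref{main}), $X(\phi)=\theta(X)=0$, so the dilaton is
automatically invariant. By Buscher's rules \cite{Bus}, the T-dual geometry,
defined where $X\ne0$, is then conformally invariant with dilaton
$\phi-\ln|X|^2$. This completes (B). If $X$ is tri-holomorphic, the dual is again
HKT \cite[Theorem 6.22]{Cus}.

Conformal invariance also passes to the rescaled geometries. In four dimensions
$g\to Ug$ changes $\theta$ by $d\ln U$. So if one member of a conformal family is
complete with $\lambda=0$, all members are conformally invariant, including the
singular ones. There is an analogue in dimension $4n$. The Lee form of an HKT
metric is exact if and only if the Obata connection, which depends only on the
$I_r$, has holonomy in $SL(n,\mathbb H)$ \cite{IvP}. Hence a complete HKT manifold
with $\lambda=0$ has Obata holonomy in $SL(n,\mathbb H)$, and every other HKT
metric for the same complex structures is conformally invariant too.

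This shows why the construction of \cite{Opf} has to pass through a geometry with
a gap. The five-brane
$g=(1+\rho^2/r^2)\,dx\cdot dx$ on $\mathbb R^4\setminus\{0\}$ has a flat end, so
$\lambda=0$ and no Killing vector preserving $H$ can shift its dilaton. Dropping
the constant in the conformal factor gives the cylinder
\begin{equation}
g=dx_0^2+d\Omega_3^2\ ,\qquad\theta=-\frac2\rho\,dx_0\ ,\qquad
\lambda=\frac4{\rho^2}\ ,
\end{equation}
where $d\Omega_3^2$ is the round metric of radius $\rho$. The cylinder has the new
Killing vector $X=\partial/\partial x_0$, which saturates (\ref{main}). The
non-conformal geometries of \cite{Opf} arise by rescaling the cylinder with a
non-constant harmonic function on part of $S^3$ and dualising along $X$. The
rescaling leaves $\theta(X)=-2/\rho$ unchanged. That duality along a linear
dilaton may preserve only scale invariance is also discussed in \cite{AFHRT}. By
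(\ref{main}), a complete geometry in any dimension can have such a direction only
if $\lambda\ge\sup\,\theta(X)^2/|X|^2>0$.

\section{Concluding remarks}

Our results turn a local failure of conformal invariance into a constraint on the
whole target. If a complete model is finite but not conformally invariant, then
some closed curve has $|\oint_\gamma\theta|=\kappa\,\ell(\gamma)$ with $\kappa>0$.
By (\ref{main}) the operator $S$ has a gap $\lambda\ge\kappa^2$. By (\ref{ball})
every ball of radius $\rho$, wherever it lies, satisfies
\[
\sup_{B_\rho}|\theta|\ge\tfrac13\big(\kappa-2^{2+m/2}/\rho\big)\ .
\]
So no singular example of \cite{Opf} can be made regular by a modification which
keeps it non-conformal and gives it an asymptotically hyper-K\"ahler end
containing arbitrarily large balls.

By (C), such a model would also need $\int_1^\infty e^{\lambda t}k_t\,dt<\infty$,
strict inequalities in (\ref{main}), and no end of type (iii). We have neither
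excluded this case nor found an example of it. Finally, all our statements are at
one loop and for closed torsion. The correction to $dH$ from anomaly cancellation
changes (\ref{fin}) and (\ref{scal}) and is not treated here.

\end{document}
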